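\documentclass[a4paper,11pt]{amsart}
\usepackage[matrix,arrow]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\Mgt}{M_g^{\mathrm{trop}}}

\begin{document}

\title{Linkage of graphs and chord diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Caporaso's linkage theorem: connected $p$-regular graphs of equal genus are related by one-edge contractions and their inverses, and 3-edge-connectivity can be maintained along the way. The proof uses only Menger's theorem and a count of crossing chords. It applies equally to $k$-edge-connectivity for every $k\leq 4$.
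\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note consists of a new proof of the linkage theorem for regular graphs, followed by a brief account of what the theorem says about tropical curves.

The theorem is due to L.~Caporaso \cite[Thm.~2.4.3]{C}. Let $p\geq 3$, and let $\G$ and $\G'$ be connected $p$-regular graphs of equal genus, possibly with loops and multiple edges. The first assertion is that they can be joined by a chain
$$
\xymatrix@C=1.2pc@R=1.2pc{
\G=\G_0\ar[rd]&&\G_1\ar[ld]\ar[rd]&&\cdots&&\G_m=\G'\ar[ld]\\
&\overline{\G}_1&&\overline{\G}_2&\cdots&\overline{\G}_m&
}
$$
in which the top row is $p$-regular and each arrow contracts a single edge that is not a loop. The second, harder, assertion is that the whole chain can be taken 3-edge-connected when its two ends are. Our Theorem~\ref{main} proves both by the same argument, which also covers 2- and 4-edge-connectivity.

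For $p=3$ the first assertion goes back to A.~Hatcher and W.~Thurston \cite{HT}, and Y.~Tsukui \cite{T} treated simple cubic graphs combinatorially. C.~Fernandes, J.~de~Pina, J.~Ram\'irez Alfons\'in and S.~Robins \cite[Thm.~1]{FPRR} extended it to arbitrary degree sequences, by cutting a graph open to a tree and sorting the leaves; their result does not address edge-connectivity. Moves of the same kind between simple 3-connected cubic graphs are used by H.~Cheng \cite{Ch}, together with the inductive construction of those graphs from $K_4$. For arbitrary $p$, we know of no proof of the second assertion other than that of \cite{C}.

We keep Caporaso's plan: lengthen a cycle until it is hamiltonian, then exchange ends of chords until a standard graph, the $p$-polygon, is reached. What changes is the way each move is chosen. In the first step (Subsection~\ref{hamsec}), Menger's theorem points to a move that preserves edge-connectivity. This replaces the appeal in \cite{C} to the proof of \cite[Prop.~A.2.4]{CV}, and there is no need to remove loops afterwards. For the second step, \cite{C} selects an extremal pair of short chords, twists it, and factors the twist into two series of elementary moves, each checked by exhibiting suitable cycles. We simply take any two chords that have adjacent ends and do not cross, and make them cross (Subsections~\ref{chordsec} and~\ref{linksec}). This cannot create a cut with fewer than four edges that is smaller than the cut it comes from, and it can be repeated until the $p$-polygon appears.

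The two facts on chord diagrams that we use, Lemma~\ref{pair} and Lemma~\ref{cross}(1), are known from the study of the uncrossing order on matchings; see T.~Lam \cite[Sect.~3]{L}. We include their proofs. The only result used without proof in Section~\ref{graphsec} is Menger's theorem.

Section~\ref{tropsec} translates the theorem into a connectedness statement in the moduli space of tropical curves, which was its original motivation.

\section{The linkage theorem}\label{graphsec}

\subsection{Terminology}
We fix integers $p\geq 3$ and $k\geq 1$. Graphs are finite, are connected unless obtained by deleting edges, and may have loops and multiple edges. Isomorphic graphs are identified. An edge consists of two \emph{half-edges}, each attached to a vertex, and $\G$ is \emph{$p$-regular} if exactly $p$ half-edges are attached to each vertex. If such a graph has $\gamma$ vertices, its \emph{genus} $g=|E(\G)|-|V(\G)|+1$ satisfies
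\begin{equation}\label{count}
\gamma(p-2)=2g-2.
\end{equation}

A \emph{path} has no repeated vertices. A \emph{cycle} is a connected 2-regular subgraph; thus a loop is a cycle, and so is a pair of parallel edges. A graph is \emph{hamiltonian} if one of its cycles contains all the vertices.

An edge \emph{leaves} a set $X\subset V(\G)$ if one of its endpoints is in $X$ and the other is not. We write $\delta_\G(X)$ for the number of edges leaving $X$. The graph is \emph{$k$-edge-connected} if deleting fewer than $k$ edges never disconnects it or, equivalently, if $\delta_\G(X)\geq k$ for every nonempty $X\subsetneq V(\G)$. This property is clearly inherited by the graph $\G/e$ obtained by contracting an edge $e$.

We use Menger's theorem in the following form \cite[Sect.~3.3]{Die}: \emph{if two distinct vertices cannot be separated by deleting fewer than $m$ edges, then they are joined by $m$ edge-disjoint paths.}

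\begin{defi}
Two graphs $\G$ and $\G'$ are \emph{strongly linked} if they have non-loop edges $e$ and $e'$ such that $\G/e=\G'/e'$, with $e$ and $e'$ contracted to the same vertex. Two $p$-regular graphs are \emph{$k$-linked} if they are the ends of a finite sequence of $p$-regular, $k$-edge-connected graphs in which consecutive terms are strongly linked. We say \emph{linked} for 1-linked.
\end{defi}

For $k=1$ and $k=3$ these are the notions of \cite[Sect.~2.1]{C}, with the regularity of the intermediate graphs made explicit. Being $k$-linked is an equivalence relation on $p$-regular, $k$-edge-connected graphs.

\begin{nota}{\it Swaps.}
Let $e$ be an edge of a $p$-regular graph $\G$, with endpoints $u\neq v$. Choose half-edges $h$ at $u$ and $h'$ at $v$, neither of them in $e$. To \emph{swap} $h$ and $h'$ \emph{along} $e$ is to reattach $h$ to $v$ and $h'$ to $u$; this is the nearest neighbor interchange of \cite{FPRR}. The resulting graph $\G'$ is $p$-regular and satisfies $\G'/e=\G/e$, so it is connected and strongly linked to $\G$. Moreover,
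\begin{equation}\label{same}
\delta_{\G'}(X)=\delta_\G(X)\quad\text{if $X$ contains both or neither of $u$ and $v$.}
\end{equation}
Recall also that a set and its complement are left by the same edges. Hence, if $\G$ is $k$-edge-connected, then so is $\G'$ provided that
\begin{equation}\label{test}
\delta_{\G'}(X)\geq k\quad\text{whenever $v\in X$ and $u\notin X$.}
\end{equation}
\end{nota}

\subsection{Reduction to hamiltonian graphs}\label{hamsec}

\begin{prop}\label{ham}
Every $p$-regular, $k$-edge-connected graph $\G$ is $k$-linked to a hamiltonian graph.
\end{prop}

\begin{proof}
As $\G$ has no vertex of valency less than 2, it contains a cycle $\Delta$. It suffices to show that, if $\Delta$ misses some vertex, then one swap produces a $k$-edge-connected graph with a longer cycle.

Since $\G$ is connected, some edge $e$ joins a vertex $u$ on $\Delta$ to a vertex $v$ not on $\Delta$. Let $h$ be one of the two half-edges of $\Delta$ at $u$. If we swap $h$ with any half-edge $h'$ at $v$ not in $e$, then $\Delta$ opens up into a path from $u$ to $v$, and $e$ closes this path into a longer cycle. It remains to choose $h'$.

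By Menger's theorem, $\G-e$ contains $k-1$ edge-disjoint paths from $u$ to $v$. In $\G-e$ there are $p-1$ half-edges at $u$ and $p-1$ at $v$, and each path uses exactly one at $u$ and one at $v$. If $h$ lies on one of the paths, let $h'$ be the half-edge at $v$ of the same path; the swap then just interchanges the two ends of that path. If $h$ lies on none of them, then $k-1<p-1$, so we can choose $h'$ on none of them; the swap then leaves all the paths intact. In both cases the $k-1$ paths and $e$ form $k$ edge-disjoint paths between $u$ and $v$ in the new graph, so \eqref{test} holds.
\end{proof}

\subsection{Chord diagrams and $p$-polygons}\label{chordsec}

\begin{nota}{\it Diagrams.}
Fix $\gamma$ and $g$ satisfying \eqref{count}, and an oriented cycle $\Delta$ with $\gamma$ vertices. Give each vertex $p-2$ \emph{marks}, so that there are $N=2g-2$ marks in all. Arrange them around a circle in the order of $\Delta$: first all the marks of one vertex, then all those of the next, and so on.

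A \emph{diagram} $D$ is a partition of the marks into pairs, called \emph{chords}. Let $\G_D$ be the graph obtained from $\Delta$ by adding, for each chord, an edge between the vertices that carry its two marks. Every $p$-regular hamiltonian graph with $\gamma$ vertices is of this form: identify a hamiltonian cycle with $\Delta$, and assign the other $p-2$ half-edges at each vertex to its marks in any order.

Two chords \emph{cross} if their marks alternate around the circle. We write $\cro(D)$ for the number of crossing pairs, so that $\cro(D)\leq\binom{g-1}{2}$. The \emph{antipodal} diagram pairs each mark with the one $N/2$ steps away. Its graph depends only on $p$ and $\gamma$; following \cite{C}, we call it the \emph{$p$-polygon} and denote it by $\Pi^p_\gamma$.
\end{nota}

\begin{lemma}\label{pair}
If $D$ is not antipodal, the marks can be numbered $1,\dots,N$, in their cyclic order, so that $D$ contains chords $\{1,r\}$ and $\{s,N\}$ with $1<r<s<N$.
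\end{lemma}

\begin{proof}
For a mark $i$, let $f(i)\in\{1,\dots,N-1\}$ be the number of forward steps from $i$ to its partner. The values of $f$ at the two ends of a chord add up to $N$, so $f$ can be constant only if $D$ is antipodal. Therefore $f$ drops somewhere as we go around the circle, and we can start the numbering so that $f(N)>f(1)$. The partners of $1$ and $N$ are then $r=1+f(1)$ and $s=f(N)$, whence $1<r\leq s<N$. Finally $r\neq s$, because distinct marks have distinct partners.
\end{proof}

\subsection{Proof of the linkage theorem}\label{linksec}
We now make the two chords of Lemma~\ref{pair} cross, as in Figure~\ref{fig}.

\begin{figure}[ht]
\begin{tikzpicture}
\foreach \pos/\one/\two/\dname in {0/-30/210/D, 5/210/-30/D'}{
 \begin{scope}[xshift=\pos cm]
  \draw (0,0) circle (1.1);
  \draw[thick] (75:1.1)--(\one:1.1) (105:1.1)--(\two:1.1);
  \foreach \ang/\lab in {75/1,-30/r,210/s,105/N}{
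   \fill (\ang:1.1) circle (1.5pt);
   \node at (\ang:1.4) {$\lab$};}
  \node at (-1.9,0) {$\dname$};
 \end{scope}}
\end{tikzpicture}
\caption{Adding a crossing; the other chords are not drawn.}\label{fig}
\end{figure}

\begin{lemma}\label{cross}
In the situation of Lemma~\ref{pair}, let $D'$ be obtained from $D$ by replacing $\{1,r\}$ and $\{s,N\}$ with $\{1,s\}$ and $\{r,N\}$.
\begin{enumerate}
\item We have $\cro(D')=\cro(D)+1$.
\item If $k\leq 4$ and $\G_D$ is $k$-edge-connected, then $\G_{D'}$ is $k$-edge-connected and $k$-linked to $\G_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The diagram $D'$ arises from $D$ by interchanging the adjacent marks $N$ and $1$. No third chord separates these two marks, so the crossings that involve a third chord are unaffected. The two old chords do not cross each other, and the two new ones do.

(2) Let $u$ and $v$ be the vertices carrying the marks $N$ and $1$ respectively. If $u=v$, then $\G_{D'}=\G_D$. Otherwise $\G_{D'}$ is obtained from $\G_D$ by a swap along the edge $e$ of $\Delta$ that goes from $u$ to $v$, and we must check \eqref{test}.

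Let $v\in X$ and $u\notin X$. The edges of $\Delta$ that leave $X$ are even in number, and $e$ is one of them. If there are at least four, we are done, as $k\leq 4$. If there are two, then $X$ is an initial segment of the path $\Delta-e$, which runs from $v$ to $u$. So the marks carried by $X$ are $1,\dots,t$ for some $t<N$. Since $r<s$, the chord $\{1,s\}$ leaves $X$ whenever $\{1,r\}$ does, and $\{r,N\}$ leaves $X$ whenever $\{s,N\}$ does. All other edges are common to the two graphs, so $\delta_{\G_{D'}}(X)\geq\delta_{\G_D}(X)\geq k$.
\end{proof}

\begin{thm}\label{main}
Any two $p$-regular graphs of the same genus are linked. If both are $k$-edge-connected, with $k\leq 4$, then they are $k$-linked. In particular, two 3-edge-connected $p$-regular graphs of the same genus are 3-linked.
\end{thm}

\begin{proof}
The first statement is the case $k=1$ of the second. By \eqref{count} the two graphs have the same number $\gamma$ of vertices, so it is enough to show that each is $k$-linked to $\Pi^p_\gamma$. By Proposition~\ref{ham}, each is $k$-linked to a graph $\G_D$. As long as $D$ is not antipodal, Lemmas~\ref{pair} and~\ref{cross} give a diagram with one more crossing whose graph is $k$-linked to $\G_D$. The number of crossings is bounded, so we eventually reach the antipodal diagram.
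\end{proof}

\begin{remark}
The proof reaches $\Pi^p_\gamma$ in at most $\gamma-1+\binom{g-1}{2}$ swaps. We make no claim for $k\geq 5$, where a different target would be needed: if $\gamma\geq 4$ is even, only four edges leave a pair of opposite vertices of $\Pi^p_\gamma$.
\end{remark}

\section{Moduli of tropical curves}\label{tropsec}

\subsection{Connectedness through codimension one}
Let $\Mgt$ be the moduli space of weighted tropical curves of genus $g\geq 2$. We need two of its basic properties, for which see \cite{BMV} and \cite[Sect.~3.2]{C}. First, a graph $\G$ of genus $g$ with all valencies at least 3 determines a connected stratum $M(\G)\subset\Mgt$ of dimension $|E(\G)|$, whose points are the assignments of positive lengths to its edges, up to automorphism. Second, $M(\G/e)$ lies in the closure of $M(\G)$ for every non-loop edge $e$.

\begin{cor}
Let $k\leq 4$. The union of the strata $M(\G)$ and $M(\G/e)$, taken over all $p$-regular, $k$-edge-connected graphs $\G$ of genus $g$ and all their non-loop edges $e$, is connected.
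\end{cor}

\begin{proof}
For a fixed $\G$, the union $U_\G$ of $M(\G)$ and the strata $M(\G/e)$ lies between $M(\G)$ and its closure, so it is connected. If $\G$ and $\G'$ are strongly linked, then $U_\G$ meets $U_{\G'}$. Now apply Theorem~\ref{main}.
\end{proof}

The cases $p=3$ and $k=1,3$ are the combinatorial input from which \cite[Sect.~3.3]{C} deduces connectedness through codimension one for $\Mgt$, for its 3-edge-connected locus, and for the tropical Schottky locus. Those deductions use only the statement of the linkage theorem, so they apply unchanged.

\end{document}
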